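\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\newcommand{\id}{\mathrm{id}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[BV Models of SH Lie-Rinehart Algebras]{Batalin-Vilkovisky Models of Homotopy Lie-Rinehart Algebras}
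\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vitagliano showed that a flat right connection in $A$ along a strong homotopy Lie-Rinehart algebra $(A,L)$ makes $S_A^\bullet L$ a $BV_\infty$ algebra. We prove the converse for every $(A,L)$. When $L$ is semi-projective, we prove it up to homotopy: $S_A^\bullet L$ is quasi-isomorphic to a DG Batalin-Vilkovisky algebra if and only if $A$ has a normalized flat right connection, and the gauge classes of these connections classify the homogeneous Batalin-Vilkovisky models of $S_A^\bullet L$. Neither half of semi-projectivity can be dropped. We also show, with no hypothesis on $L$, that the $BV_\infty$ algebra computes a relative Tor over an enveloping DG algebra.
\end{abstract}
\maketitle

\emph{MSC-class}: 17B55, 17B63, 16E45, 18N40.

\tableofcontents

\section*{Introduction}

Let $M$ be a manifold with a volume form. The divergence of vector fields extends to a square-zero operator on multivectors which generates the Schouten-Nijenhuis bracket. Thus multivectors form a Batalin-Vilkovisky (BV) algebra. Koszul \cite{k85} described all generators of this bracket, and Xu \cite{x99} did so for Lie algebroids. The algebraic form of their results is due to Huebschmann \cite{h98}. For a Lie-Rinehart (LR) algebra $(A,\mathfrak g)$ it has two parts:
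\begin{enumerate}
\item[(H1)] a square-zero generator of the Gerstenhaber bracket of $\Lambda_A^\bullet\mathfrak g$ is the same thing as a right $(A,\mathfrak g)$-module structure on $A$;
\item[(H2)] for projective $\mathfrak g$, the homology of the generator is $\Tor^{U(A,\mathfrak g)}(A,A)$.
\end{enumerate}

Now let $(A,L)$ be a strong homotopy (SH) LR algebra \cite{k01}. The symmetric algebra $S=S_A^\bullet L$ carries an infinite family of brackets, which make it a $P_\infty[1]$ algebra. With the aim of extending Huebschmann's results, Vitagliano \cite{v15} introduced left and right connections along $(A,L)$ and their Schouten-Nijenhuis calculi. He proved that a flat right connection in $A$ yields a $BV_\infty$ structure \cite{k00,bl13} generating the brackets of $S$. This is one direction of (H1). The opposite direction is known for graded LR algebras \cite{h98b}. For $L_\infty$ algebras, Bashkirov and Voronov \cite{bv14} characterized the $BV_\infty$ structures coming from the trivial module. In the smooth setting, Behrend, Peddie and Xu \cite{bpx} attached to every $L_\infty$ algebroid a canonical $BV_\infty$ operator, acting on half-densities (see also \cite{s21}).

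In the homotopy setting, a literal converse of Vitagliano's theorem answers only part of the question. One usually cares about $S$ up to quasi-isomorphism, and a BV operator might live on another model of $S$, which need not be a symmetric algebra or remember $A$ and $L$. We call such a model a \emph{BV model} of $S$. Our results are the following.
\begin{enumerate}
\item \emph{Generators.} For every $(A,L)$ and every $A$-module $Q$, right connections in $Q$ are in bijection with homogeneous generators in $S\otimes_AQ$, and every generator has a homogeneous leading part (Theorem \ref{ThGen}). Hence the brackets of $S$ come from a $BV_\infty$ structure if and only if $A$ has a normalized flat right connection.
\item \emph{BV models.} Let $A$ be arbitrary and $L$ semi-projective. Then homogeneous BV models of $S$ are classified by gauge classes of normalized flat right connections in $A$, and they form a retract of the set of all BV models (Theorem \ref{ThMain}). In particular, $S$ is quasi-isomorphic to a DG BV algebra if and only if a single Chevalley-Eilenberg class vanishes (Corollary \ref{CorMain}).
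\item \emph{Homology.} For every $(A,L)$, left and right $(A,L)$-modules are the DG modules over a DG algebra $U$, and Vitagliano's complexes compute Ext and Tor of $U$ relative to $A$. They compute absolute Ext and Tor when $L$ is homotopically projective and homotopically flat, respectively (Theorem \ref{ThTor}).
\end{enumerate}

The first result is elementary, and the second is the main one. It applies, for instance, to all $L_\infty$ algebroids of finite rank over non-graded manifolds. One would like to remove from it both the word ``homogeneous'' and the hypothesis on $L$. Section \ref{SecEx} shows that neither is possible. We do not classify the inhomogeneous models.

The proof of the main result rests on the subprincipal symbols of a $BV_\infty$ structure. They satisfy affine linear equations, so they can be carried along quasi-isomorphisms, and their lowest weight part is a right connection. They are an algebraic form of the first step in the order by order quantization of \cite{p15,bpx}.

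There are five sections and an appendix. Section \ref{SecRec} recalls what we need from \cite{v15}. Section \ref{SecGen} classifies generators, Section \ref{SecMod} treats BV models, and Section \ref{SecEx} contains examples. Section \ref{SecU} is about homology. The appendix collects standard facts of homotopical algebra.

\subsection*{Conventions and notations}

The ground field $K$ has characteristic zero. Everything is $\mathbb Z$-graded, and differentials have degree $1$. Algebras are unital, associative and, except for enveloping and tensor algebras, graded commutative. Symmetry and commutators are understood in the graded sense.

We write multilinear formulas for arguments of degree $0$, the general case being given by the Koszul sign rule. Nothing is lost in proofs: one extends scalars to a free graded commutative algebra and multiplies each argument by a new generator of the opposite degree.

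For a list $x=(x_1,\ldots,x_n)$, an unadorned $\sum$ runs over the ordered decompositions $\{1,\ldots,n\}=I\sqcup J$, with empty parts allowed. We denote by $x_I$ both a sublist and the product of its entries. An operation applied to the empty list is zero, unless it has been defined otherwise.

If $T$ is a $K$-linear map between modules over an algebra $B$, and $x\in B^{\times n}$, we put
\[
T^x:=[\cdots[[T,x_1],x_2]\cdots,x_n].
\]
We say that $T$ has \emph{order} $\le m$ if $T^x=0$ whenever $n=m+1$.

\section{SH Lie-Rinehart Algebras and Their Connections}\label{SecRec}

\subsection{Brackets and Weights}

A \emph{$P_\infty[1]$ algebra} is an algebra $B$ with symmetric multiderivations $\Lambda=\Lambda_k:B^{\times k}\to B$, $k\ge1$, of degree $1$, which satisfy the Jacobi identities
\[
\sum\Lambda(\Lambda(x_I),x_J)=0 .
\]
Morphisms preserve the product and all brackets strictly. Quasi-isomorphisms refer to the differential $d=\Lambda_1$. We call $B$ \emph{weighted} if it has an additional algebra grading $B=\bigoplus_{n\ge0}B^{(n)}$ for which $\Lambda_k$ has weight $1-k$.

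Let $L$ be a module over an algebra $A$. An \emph{SH LR}, or $LR_\infty[1]$, structure on $(A,L)$ is equivalent to a weighted $P_\infty[1]$ structure on
\[
S:=S_A^\bullet L=\bigoplus_{n\geq0}S^n,\qquad S^n:=S_A^nL
\]
\cite[Section 3]{v15}. Its brackets and anchors are
\[
X(\xi):=\Lambda(\xi),\qquad \sigma(\xi|a):=\Lambda(\xi,a),\qquad \xi\in L^{\times n},\ a\in A .
\]
The anchors are $A$-multilinear in $\xi$, and $\sigma(|a)=da$. In particular, $A$ is a DG algebra and $L$ is a DG $A$-module. A morphism $(A',L')\to(A,L)$ is a weight-preserving morphism $S':=S^\bullet_{A'}L'\to S$. For any weighted $P_\infty[1]$ algebra $B$, the pair $(B^{(0)},B^{(1)})$ is an SH LR algebra, functorially in $B$.

\subsection{Connections}

A \emph{right connection} in an $A$-module $Q$ consists of $K$-multilinear maps $\rho:L^{\times n}\times Q\to Q$, $n\ge0$, of degree $1$ and symmetric in $L$, such that
\begin{align}
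\rho(\xi|aq)&=a\rho(\xi|q)+\sigma(\xi|a)q,\label{Leib}\\
\rho(a\xi_1,\xi_2,\ldots,\xi_n|q)&=\rho(\xi|aq)\qquad(n\ge1).\label{Bal}
\end{align}
In the notation of \cite{v15}, $\rho=-\Delta$. The connection is \emph{flat}, and $Q$ is a \emph{right $(A,L)$-module}, if the curvature
\begin{equation}\label{Curv}
\sum\big(\rho(X(\xi_I),\xi_J|q)+\rho(\xi_J|\rho(\xi_I|q))\big)
\end{equation}
vanishes. \emph{Left connections} $\nabla$ in an $A$-module $P$, and \emph{left $(A,L)$-modules}, are defined in the same way, with \eqref{Bal} replaced by $A$-multilinearity in $\xi$.

The Rinehart operator on $S\otimes_AQ$ and the Chevalley-Eilenberg operator on $\Sym_A(L,P):=\bigoplus_n\Hom_A(S^n,P)$ are
\begin{align}
D^\rho(\xi_1\cdots\xi_n\otimes q)&=\sum\big(X(\xi_I)\xi_J\otimes q+\xi_J\otimes\rho(\xi_I|q)\big),\label{Rin}\\
(D^\nabla\omega)(\xi)&=\sum\big(\nabla(\xi_J|\omega(\xi_I))-(-)^{\omega}\omega(X(\xi_I),\xi_J)\big).\label{CE}
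\end{align}
Let $D_k^\rho$ be the component of weight $1-k$, and $D^\nabla_k$ the component which adds $k-1$ entries. The algebra $S$ acts on $\Sym_A(L,P)$ by insertions $i_u$. We call a sequence of operators $(T_k)_{k\ge1}$ \emph{exact} if $\sum_{i+j=n}T_iT_j=0$ for all $n$.

\begin{proposition}[Vitagliano {\cite[Sections 4 and 5]{v15}}]\label{PropV}
The curvature \eqref{Curv} is $A$-linear in every argument. The operators \eqref{Rin} and \eqref{CE} are well defined, and
\[
(D^\rho_k)^u=\Lambda(u),\qquad (D^\nabla_k)^u=(-)^{k-1}i_{\Lambda(u)},\qquad u\in S^{\times k}.
\]
A right or left connection is flat if and only if its sequence $(D_k)$ is exact.
\end{proposition}

\section{Generators of the Higher Brackets}\label{SecGen}

In this section $(A,L)$ is an arbitrary SH LR algebra.

\subsection{Connections from Generators}

\begin{definition}
Let $B$ be a $P_\infty[1]$ algebra. A \emph{generator} in a graded $B$-module is a sequence $\square=(\square_k)_{k\ge1}$ of degree $1$ operators such that $\square_k^x=\Lambda(x)$ for all $x\in B^{\times k}$. In the presence of weights, it is \emph{homogeneous} if $\square_k$ has weight $1-k$. A \emph{$BV_\infty$ structure} on $B$ is an exact generator in $B$ with $\square_k1=0$ for all $k$. If moreover $\square_k=0$ for $k\ge3$, then $B$ is a \emph{DG BV algebra}.
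\end{definition}

The operators determine the brackets, so these are the $BV_\infty$ algebras of \cite{v15}. Their morphisms are the algebra maps commuting with all $\square_k$.

\begin{lemma}\label{LemOrd}
Let $T$ be an operator of order $\le m$ from $S\otimes_AQ$ to an $S$-module. If $T$ vanishes in weights $\le m$, then $T=0$.
\end{lemma}

\begin{proof}
For $\xi\in L^{\times n}$ with $n>m$, the equation $T^\xi q=0$ expresses $T(\xi_1\cdots\xi_n\otimes q)$ through values of $T$ in weights $<n$. Use induction on $n$.
\end{proof}

\begin{theorem}\label{ThGen}
Let $Q$ be any $A$-module.
\begin{enumerate}
\item The map $\rho\mapsto D^\rho$ is a bijection from right connections in $Q$ to homogeneous generators in $S\otimes_AQ$. Flat connections correspond to exact generators.
\item For any generator $\square$ in $S\otimes_AQ$, the operator $\square_k$ has no component of weight $<1-k$. The components $\square_k^\circ$ of weight $1-k$ form a homogeneous generator, which is exact if $\square$ is.
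\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given a homogeneous generator, put
\[
\rho(\xi|q):=\square_{n+1}(\xi_1\cdots\xi_n\otimes q)\in Q .
\]
Applied to a Rinehart operator, this formula returns the original connection. In general, \eqref{Bal} is evident. Since $\square_{n+1}$ kills weights $<n$, we have $\rho(\xi|q)=\square_{n+1}^\xi q$, so \eqref{Leib} follows from $[\square^\xi_{n+1},a]=\sigma(\xi|a)$. Thus $\rho$ is a right connection. By Proposition \ref{PropV}, the difference $\square_{n+1}-D^\rho_{n+1}$ has order $\le n$. It vanishes in weights $\le n$, so it is zero by Lemma \ref{LemOrd}. The claim about flatness is part of Proposition \ref{PropV}.

(2) Decompose the equation $\square_k^u=\Lambda(u)$ by weight, for $u_1,\ldots,u_k$ of pure weight. It says that $\square^\circ$ is a generator and that all other components of $\square_k$ have order $\le k-1$. A component of weight $\le-k$ also kills weights $\le k-1$, so it is zero by Lemma \ref{LemOrd}. It follows that $\sum_{i+j=n}\square^\circ_i\square^\circ_j$ is the component of weight $2-n$ of $\sum_{i+j=n}\square_i\square_j$.
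\end{proof}

We call $\square^\circ$ the \emph{leading part} of $\square$. The left calculus has a similar converse.

\begin{proposition}
The map $\nabla\mapsto D^\nabla$ is a bijection from left connections in $P$ to sequences $(T_k)$ of degree $1$ operators on $\Sym_A(L,P)$ such that $T_k$ adds $k-1$ entries and $T_k^u=(-)^{k-1}i_{\Lambda(u)}$ for $u\in S^{\times k}$.
\end{proposition}

\begin{proof}
For $\xi\in L^{\times(k-1)}$, put $\nabla(\xi|p):=(T_kp)(\xi)=(-)^{k-1}T_k^\xi p$. This is $A$-multilinear in $\xi$, and the commutator with $a\in A$ gives the Leibniz rule. So $\nabla$ is the only left connection for which $E:=T_k-D_k^\nabla$ vanishes on $P$ for all $k$. The operator $E$ has order $\le k-1$. Suppose that it kills forms with fewer than $\ell$ entries, $\ell\ge1$, and let $\omega$ have $\ell$ entries. For $\xi\in L^{\times k}$ we get $0=E^\xi\omega=(-)^ki_{\xi_1\cdots\xi_k}E\omega$. As $E\omega$ has at least $k$ entries, it is zero.
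\end{proof}

\subsection{Divergences}\label{SecDiv}

Let $\varphi:(A',L')\to(A,L)$ be a morphism, which we omit from formulas. A \emph{cochain} is a family $c$ of symmetric $K$-multilinear maps $L'^{\times n}\to A$, $n\ge1$. Cochains form a complex under the Chevalley-Eilenberg differential
\[
(\partial c)(\xi)=\sum\big(\sigma(\xi_J|c(\xi_I))-(-)^cc(X(\xi_I),\xi_J)\big).
\]
The $A'$-multilinear cochains form a subcomplex
\[
C(\varphi)=\prod_{n\ge1}\Hom_{A'}(S^n_{A'}L',A).
\]
Indeed, in $(\partial c)(a\xi_1,\xi_2,\ldots)$ each term $\sigma(\xi_J|a)c(\xi_I)$ with $1\in I$ occurs twice, with opposite signs.

\begin{definition}
A \emph{divergence} along $\varphi$ is a cochain $\delta$ of degree $1$ such that
\[
\delta(a\xi_1,\xi_2,\ldots,\xi_n)=a\delta(\xi)+\sigma(\xi|a).
\]
It is \emph{flat} if $\partial\delta=0$. Two flat divergences are \emph{gauge equivalent} if they differ by $\partial\lambda$, with $\lambda\in C(\varphi)$ of degree $0$. The set of gauge classes is denoted by $\cM(\varphi)$. For $\varphi=\id$ we write $C(A,L)$ and $\cM(A,L)$.
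\end{definition}

Call a right connection in $A$ \emph{normalized} if $\rho(|1)=0$. This condition says that $D^\rho1=0$, and it is implicit in the construction of $BV_\infty$ structures in \cite{v15}.

\begin{corollary}\label{CorDiv}
The following data are equivalent: a homogeneous $BV_\infty$ structure on $S$; a normalized flat right connection in $A$; a flat divergence of $(A,L)$. Such data exist if and only if $S$ has some $BV_\infty$ structure.

If $L$ is projective as a graded module, then divergences exist, and
\[
o(A,L):=[\partial\delta]\in H^2(C(A,L))
\]
is independent of the divergence $\delta$. This class vanishes if and only if $\cM(A,L)\neq\emptyset$. In that case $\cM(A,L)$ is a torsor over $H^1(C(A,L))$.
\end{corollary}

\begin{proof}
By \eqref{Leib}, a normalized right connection has the form $\rho(\xi|a)=\sigma(\xi|a)+\delta(\xi)a$, and \eqref{Bal} says exactly that $\delta$ is a divergence. The value of its curvature on $q=1$ is
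\[
(\partial\delta)(\xi)+\sum\delta(\xi_J)\delta(\xi_I).
\]
The last sum vanishes because its factors are odd. So $\partial\delta\in C(A,L)$, and $\rho$ is flat if and only if $\delta$ is. The first two claims now follow from Theorem \ref{ThGen}.

If $L$ is graded projective, so is $S^n$. Choose a dual basis, so that $u=\sum_ie_if_i(u)$ for $u\in S^n$. Then $\delta(u):=\sum_i\sigma(e_i|f_i(u))$ is a divergence. All other divergences are obtained by adding degree $1$ elements of $C(A,L)$, and the remaining claims follow.
\end{proof}

We write $D^\delta$ for the $BV_\infty$ structure of a flat divergence $\delta$.

\section{BV Models}\label{SecMod}

\subsection{The Classification Theorem}

The homotopy category of $P_\infty[1]$ algebras is obtained by inverting quasi-isomorphisms. No weights are involved in it.

\begin{definition}
A \emph{BV model} of $S$ is a triple $(B,\square,\gamma)$, where $(B,\square)$ is a $BV_\infty$ algebra and $\gamma:S\to B$ is an isomorphism in the homotopy category of $P_\infty[1]$ algebras. We denote by $\mathrm{BV}(S)$ the set of BV models modulo the equivalence relation generated by
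\[
(B,\square,\gamma)\sim(B',\square',g\gamma),
\]
for $g:B\to B'$ a quasi-isomorphism of $BV_\infty$ algebras. A model is \emph{homogeneous} if $B$ is weighted, $\square$ is homogeneous, and $\gamma$ is represented by a zigzag of weight-preserving quasi-isomorphisms between weighted $P_\infty[1]$ algebras.
\end{definition}

A DG $A$-module $L$ is \emph{homotopically projective} if $\Hom_A(L,-)$ preserves acyclicity. It is \emph{semi-projective} if it is also projective as a graded module. When $A$ is concentrated in degree $0$, every bounded above complex of projective modules is semi-projective.

\begin{theorem}\label{ThMain}
Let $(A,L)$ be an SH LR algebra with $L$ semi-projective. Then $\delta\mapsto(S,D^\delta,\id)$ induces an injection
\[
\iota:\cM(A,L)\longrightarrow\mathrm{BV}(S),
\]
whose image consists exactly of the classes of homogeneous models. Moreover, there is a map $r:\mathrm{BV}(S)\to\cM(A,L)$ with $r\iota=\id$. It sends every model of the form $(S,\square,\id)$ to the gauge class of the leading part of $\square$.
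\end{theorem}

\begin{corollary}\label{CorMain}
For $L$ semi-projective, the following conditions are equivalent:
\begin{enumerate}
\item $o(A,L)=0$;
\item $A$ has a normalized flat right $(A,L)$-connection;
\item $S$ has a $BV_\infty$ structure;
\item as a $P_\infty[1]$ algebra, $S$ is quasi-isomorphic to a $BV_\infty$ algebra;
\item as a $P_\infty[1]$ algebra, $S$ is quasi-isomorphic to a DG BV algebra.
\end{enumerate}
\end{corollary}

The proofs occupy the rest of this section.

\subsection{Subprincipal Symbols}

Let $f:R\to B$ be a morphism of $P_\infty[1]$ algebras, again omitted from formulas. Families $c$ of symmetric $K$-multilinear maps $R^{\times n}\to B$, $n\ge1$, form a Chevalley-Eilenberg complex, with
\[
(\partial c)(x)=\sum\big(\Lambda(c(x_I),x_J)-(-)^cc(\Lambda(x_I),x_J)\big).
\]
For $x,y\in R$ and a possibly empty list $z$, put
\[
\widehat c\,(x,y;z):=c(xy,z)-xc(y,z)-yc(x,z).
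\]
The cochains with $\widehat c=0$ are the multiderivations along $f$. They form the space
\[
\cD(f)=\prod_{n\ge1}\Hom_R(S_R^n\Omega_R,B),
\]
where $\Omega_R$ is the module of K\"ahler differentials, with universal derivation of degree $0$.

\begin{definition}
A \emph{subsymbol} along $f$ is a cochain $\Phi$ of degree $1$ such that $\widehat\Phi(x,y;z)=\Lambda(x,y,z)$. It is \emph{flat} if $\partial\Phi=0$.
\end{definition}

\begin{lemma}\label{LemSub}
If $c$ is a multiderivation or a subsymbol, then $\partial c\in\cD(f)$.
\end{lemma}

\begin{proof}
We have $\widehat c=\kappa\Lambda$, where either $\kappa=0$, or $\kappa=1$ and $c$ is odd. Summing over decompositions of the list $z$,
\begin{align*}
(\partial c)(xy,z)={}&\sum\big(\Lambda(c(xy,z_I),z_J)+\Lambda(c(z_I),xy,z_J)\big)\\
&-(-)^c\sum\big(c(\Lambda(xy,z_I),z_J)+c(\Lambda(z_I),xy,z_J)\big).
\end{align*}
Expand all products, using the Leibniz rule for $\Lambda$ and the equation $\widehat c=\kappa\Lambda$. We find that $\widehat{\partial c}(x,y;z)$ is the sum of
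\[
\sum\big(\Lambda(x,z_J)c(y,z_I)-(-)^cc(y,z_J)\Lambda(x,z_I)\big),
\]
of the same expression with $x$ and $y$ exchanged, and of $\kappa$ times
\begin{multline*}
\sum\big(\Lambda(\Lambda(x,y,z_I),z_J)+\Lambda(\Lambda(y,z_I),x,z_J)\\
+\Lambda(\Lambda(x,z_I),y,z_J)+\Lambda(\Lambda(z_I),x,y,z_J)\big).
\end{multline*}
The first two expressions vanish by graded commutativity. The third vanishes by the Jacobi identity for the list $(x,y,z)$.
\end{proof}

Thus $\cD(f)$ is a subcomplex. We denote by $\cT(f)$ the set of flat subsymbols along $f$, modulo differentials of degree $0$ elements of $\cD(f)$.

\begin{proposition}\label{PropSub}
For any generator $\square$ in a $P_\infty[1]$ algebra $B$, the formula
\[
\Phi_\square(x):=\square_{n+1}^x1,\qquad x\in B^{\times n},\quad n\ge1,
\]
defines a subsymbol along $\id_B$. If $\square$ is a $BV_\infty$ structure, then $\Phi_\square$ is flat.
\end{proposition}

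\begin{proof}
For the first claim, apply the identity $[T,xy]=x[T,y]+y[T,x]+[[T,x],y]$ to $T=\square^z_{n+1}$, where $z$ has $n-1$ entries.

For the second, fix $x\in B^{\times n}$ and put
\[
V_I:=\square^{x_I}_{|I|+1},\qquad W_I:=\square^{x_I}_{|I|+2}.
\]
Take the commutators of $\sum_{i+j=n+2}\square_i\square_j=0$ with $x_1,\ldots,x_n$. The operator $\square_j^{x_I}$ is zero for $j<|I|$, and is multiplication by $\Lambda(x_I)$ for $j=|I|$. Hence
\[
0=\sum\big(W_J\Lambda(x_I)+V_JV_I+\Lambda(x_J)W_I\big)=\sum\big([W_J,\Lambda(x_I)]+V_JV_I\big).
\]
Evaluate on $1$. By definition, $[W_J,\Lambda(x_I)]1=\Phi_\square(\Lambda(x_I),x_J)$. Also $V_I1=\Phi_\square(x_I)$, even for $I=\emptyset$, because $\square_11=0$. Therefore
\[
V_JV_I1=\Lambda(\Phi_\square(x_I),x_J)-\Phi_\square(x_I)\Phi_\square(x_J).
\]
The last products cancel in the sum, since their factors are odd. What remains is $(\partial\Phi_\square)(x)=0$.
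\end{proof}

Subsymbols are related to divergences as follows. If $f:R\to B$ is a weight-preserving morphism of weighted algebras, we also write $f$ for the induced morphism $(R^{(0)},R^{(1)})\to(B^{(0)},B^{(1)})$.

\begin{lemma}\label{LemRes}
For such an $f$, let $\res c$ be obtained by restricting a cochain $c$ to arguments in $R^{(1)}$ and projecting its values to $B^{(0)}$. Then $\res$ commutes with $\partial$, maps $\cD(f)$ to $C(f)$, and maps subsymbols to divergences. So it induces a map $\cT(f)\to\cM(f)$.
\end{lemma}

\begin{proof}
For a list $\xi$ of elements of weight $1$, the operator $\Lambda(\,\cdot\,,\xi)$ preserves weights and equals $\sigma(\xi|\,\cdot\,)$ in weight $0$. This proves the first claim. For $a$ of weight $0$,
\[
c(a\xi_1,\xi_2,\ldots)=ac(\xi)+\xi_1c(a,\xi_2,\ldots)+\widehat c\,(a,\xi_1;\xi_2,\ldots).
\]
The middle term has no component of weight $0$. The last term is zero for a multiderivation, and is $\sigma(\xi|a)$ for a subsymbol.
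\end{proof}

\subsection{Resolutions}

The next lemma is a standard obstruction argument. Compare \cite{ll,p26} for resolutions of LR algebras. We use the terminology of Appendix \ref{App}.

\begin{lemma}\label{LemLift}
Let $B$ be a $P_\infty[1]$ algebra.
\begin{enumerate}
\item There is a surjective quasi-isomorphism of $P_\infty[1]$ algebras $p:R\to B$ with $R$ semi-free as a DG algebra.
\item Suppose that $B$ is weighted. Then there are an SH LR algebra $(A',L')$, with $A'$ a semi-free DG algebra and $L'$ a semi-free $A'$-module, and a weight-preserving morphism $p:S'\to B$ which is a surjective quasi-isomorphism in weights $0$ and $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $p$ as a map of DG algebras. Since $S_R^n\Omega_R$ is semi-projective,
\begin{equation}\label{pstar}
p_*:\Hom_R(S^n_R\Omega_R,R)\longrightarrow\Hom_R(S^n_R\Omega_R,B)
\end{equation}
is surjective with acyclic kernel. Suppose that we have multiderivations $\widetilde\Lambda_1=d,\ldots,\widetilde\Lambda_{n-1}$ of $R$, compatible with $p$, which satisfy the Jacobi identities with fewer than $n$ entries. Using the graded Lie bracket of multiderivations \cite[Section 2]{v15}, put
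\[
Z:=\tfrac12\sum_{i+j=n+1,\ i,j\ge2}[\widetilde\Lambda_i,\widetilde\Lambda_j].
\]
The Jacobi identity of that bracket gives $[d,Z]=0$. The Jacobi identity of $B$ with $n$ entries says that the differential of $\Lambda_n\circ p^{\times n}$ is $-p_*Z$. Hence $\Lambda_n\circ p^{\times n}$ has a lift $\widetilde\Lambda_n$ along \eqref{pstar} with $[d,\widetilde\Lambda_n]=-Z$. This is the next Jacobi identity for $R$.

(2) Choose surjective semi-free resolutions $A'\to B^{(0)}$ and $L'\to B^{(1)}$, the latter over $A'$. They define $p$ on $R=S'$. Repeat the induction inside the direct summands of weight $1-n$ of the complexes \eqref{pstar}. The module $S^n_R\Omega_R$ has a basis in weights $\le n$. So these summands do not change when we divide the targets $R$ and $B$ by their parts of weight $\ge2$. After this division $p$ is a surjective quasi-isomorphism, and the argument applies.
\end{proof}

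\subsection{Comparison Lemmas}

We use two elementary observations.

First, $\cD(f)$ and $C(\varphi)$ are complete for the filtration by the number of entries, and their graded pieces are the Hom complexes displayed in their definitions. A filtered map which is a quasi-isomorphism on these pieces is a quasi-isomorphism.

Second, let $C$ be a subcomplex of a complex, and let $\Phi$ be a degree $1$ element of the larger complex with $\partial\Phi\in C$. The set of cocycles in $\Phi+C^1$, modulo $\partial C^0$, is non-empty exactly when $[\partial\Phi]=0$ in $H^2(C)$, and it is then a torsor over $H^1(C)$. Consequently, a chain map $u$ of the larger complexes which restricts to a quasi-isomorphism $C\to C'$ identifies this set with the corresponding set for $u\Phi$ and $C'$.

Call a $P_\infty[1]$ algebra \emph{good} if it is cofibrant as a $P_\infty[1]$ algebra, or semi-free as a DG algebra.

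\begin{lemma}\label{LemT}
Let $f:R\to B$ be a morphism of $P_\infty[1]$ algebras, with $R$ good.
\begin{enumerate}
\item A quasi-isomorphism $g:B\to B'$ induces a bijection $g_*:\cT(f)\to\cT(gf)$.
\item A quasi-isomorphism $h:R'\to R$, with $R'$ good, induces a bijection $h^*:\cT(f)\to\cT(fh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $R$ is cofibrant as a DG algebra and has a subsymbol along $\id_R$. Suppose that $R=S^\bullet_KV$ is semi-free. Put
\[
\square_k(v_1\cdots v_n):=\sum_{|I|=k}\Lambda(v_I)v_J,\qquad v_i\in V.
\]
Then $\square_k^v=\Lambda(v)$ for $v\in V^{\times k}$. It follows that $\square_k$ has order $\le k$. So $x\mapsto\square^x_k$ is a multiderivation with $k$ entries, which must be $\Lambda_k$. Thus $\square$ is a generator, and Proposition \ref{PropSub} gives a subsymbol. Now suppose that $R$ is cofibrant. The map $p:\widetilde R\to R$ of Lemma \ref{LemLift}(1) has a section $j$. So $R$ is a retract of a semi-free DG algebra, and a subsymbol $\Phi$ of $\widetilde R$ gives the subsymbol $p_*j^*\Phi$ of $R$.

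In particular, subsymbols along $f$ exist. By Lemma \ref{LemSub} and the two observations, it remains to show that $g_*$ and $h^*$ are quasi-isomorphisms on $\Hom_R(S^n_R\Omega_R,B)$. For $g_*$, this holds because $S^n_R\Omega_R$ is semi-projective. For $h^*$, it holds because $R\otimes_{R'}\Omega_{R'}\to\Omega_R$ is a homotopy equivalence, and hence so are its symmetric powers.
\end{proof}

\begin{lemma}\label{LemM}
Let $\varphi:(A',L')\to(A,L)$ be a quasi-isomorphism on both components, with $L'$ semi-projective. Then $\varphi_*:\cM(A',L')\to\cM(\varphi)$ is bijective. If $L$ is also semi-projective, then $\varphi^*:\cM(A,L)\to\cM(\varphi)$ is bijective, and $S'\to S$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
In both cases the source has a divergence, by Corollary \ref{CorDiv}. Put $L'':=A\otimes_{A'}L'$. On graded pieces, $\varphi_*$ and $\varphi^*$ are the maps
\[
\Hom_{A'}(S^n_{A'}L',A')\longrightarrow\Hom_{A'}(S^n_{A'}L',A)=\Hom_A(S^n_AL'',A)\longleftarrow\Hom_A(S^n,A).
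\]
Since $S^n_{A'}L'$ is semi-projective, the first one is a quasi-isomorphism, and so is $S^n_{A'}L'\to S^n_AL''$. In particular, $L''\to L$ is a quasi-isomorphism. If $L$ is semi-projective, it is a homotopy equivalence, and so is $S_A^nL''\to S^n$. All claims follow from the two observations.
\end{proof}

\subsection{Proof of the Classification Theorem}

Let $\II:=K[s,ds]$ be the polynomial de Rham algebra of the line. If $B$ is a $P_\infty[1]$ or $BV_\infty$ algebra, so is $B\otimes\II$: the unary operation is the total differential, and the other operations are extended $\II$-linearly. Evaluation at $s=0,1$ gives quasi-isomorphisms $B\otimes\II\to B$. We give $\II$ weight $0$.

\begin{proof}[Proof of Theorem \ref{ThMain}]
\textbf{Step I: $\iota$ is well defined.} Let $\delta_1=\delta_0+\partial\lambda$ be gauge equivalent flat divergences. Extend $\delta_0$ and $\lambda$ to $(A\otimes\II,L\otimes\II)$ by $\II$-multilinearity. Then $\delta_0+\partial(s\lambda)$ is an $\II$-multilinear flat divergence. It gives a $BV_\infty$ structure on $S\otimes\II$. By \eqref{Rin}, the two evaluations are $BV_\infty$ morphisms to $(S,D^{\delta_0})$ and $(S,D^{\delta_1})$. Both are left inverse to the $P_\infty[1]$ morphism $S\hookrightarrow S\otimes\II$. Hence $(S,D^{\delta_0},\id)\sim(S,D^{\delta_1},\id)$.

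\textbf{Step II: construction of $r$.} Choose $p:S'\to S$ as in Lemma \ref{LemLift}(2). The algebra $S'$ is semi-free, and $p$ is a quasi-isomorphism by Lemma \ref{LemM}. Choose also a quasi-isomorphism $h:R\to S'$ from a cofibrant $P_\infty[1]$ algebra.

Let $(B,\square,\gamma)$ be any BV model. Represent $\gamma ph$ by a quasi-isomorphism $f:R\to B$. By Proposition \ref{PropSub} and Lemma \ref{LemT}(1), there is a unique $\tau\in\cT(\id_R)$ such that
\[
f_*\tau=[f^*\Phi_\square]\in\cT(f).
\]
A $BV_\infty$ quasi-isomorphism $g:(B,\square)\to(B',\square')$ satisfies $g_*\Phi_\square=g^*\Phi_{\square'}$. So $\tau$ does not change when $f$ is replaced by $gf$. Two choices of $f$ are the two evaluations of a quasi-isomorphism $R\to B\otimes\II$, so they also give the same $\tau$. Thus $\tau$ depends only on the class of the model. Define $r(B,\square,\gamma)$ as the image of $\tau$ under
\[
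\cT(\id_R)\xrightarrow{(ph)_*}\cT(ph)\xrightarrow{(h^*)^{-1}}\cT(p)\xrightarrow{\res}\cM(p)\xrightarrow{(p^*)^{-1}}\cM(A,L).
\]
These maps are provided by Lemmas \ref{LemT}, \ref{LemRes} and \ref{LemM}.

For a model $(S,\square,\id)$ we may take $f=ph$. The image of $\tau$ in $\cT(p)$ is then $[p^*\Phi_\square]$, so $r(S,\square,\id)=[\res\Phi_\square]$. Finally,
\[
(\res\Phi_\square)(\xi)=\square^\circ_{n+1}(\xi_1\cdots\xi_n),
\]
which is the divergence of the leading part. In particular, $r\iota=\id$.

\textbf{Step III: the image of $\iota$.} The models $(S,D^\delta,\id)$ are homogeneous. Conversely, let $(B,\square,\gamma)$ be homogeneous. In a weighted zigzag representing $\gamma$, replace each segment $B_1\to B_0\leftarrow B_2$ by the two projections from $B_1\times_{B_0}(B_0\otimes\II)\times_{B_0}B_2$. Repeating this, we reach a zigzag $S\leftarrow E\to B$. To make both arrows surjective, replace $E$ by
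\[
(S\otimes\II)\times_SE\times_B(B\otimes\II),
\]
where the fiber products use $s=0$ and the new arrows use $s=1$.

Apply Lemma \ref{LemLift}(2) to $E$. We get a new pair $(A',L')$ and a morphism $S'\to E$, with composites
\[
S\xleftarrow{\ p\ }S'\xrightarrow{\ f\ }B.
\]
Both are surjective in weight $0$. By Lemma \ref{LemM}, $p$ is a quasi-isomorphism. Hence so are $S'\to E$ and $f$, and $\gamma=fp^{-1}$.

By Proposition \ref{PropSub} and Lemma \ref{LemRes}, $\delta_B(\xi):=\square_{n+1}(\xi_1\cdots\xi_n)$ is a flat divergence of $(B^{(0)},B^{(1)})$. Lemma \ref{LemM} gives a flat divergence $\delta'$ of $(A',L')$ with
\[
f_*\delta'=f^*\delta_B+\partial\lambda,\qquad\lambda\in C(f).
\]
Since $A'\to B^{(0)}$ is onto and $L'$ is graded projective, $\lambda$ lifts to $C(A',L')$. After a gauge change of $\delta'$ we may therefore assume that $\lambda=0$.

We claim that $f:(S',D^{\delta'})\to(B,\square)$ is now a $BV_\infty$ morphism. The operator $fD_k^{\delta'}-\square_kf$ has order $\le k-1$, because $f$ preserves $\Lambda_k$. It vanishes in weights $<k-1$, because $B$ has no negative weights. It vanishes in weight $k-1$, because $f$ is a chain map (for $k=1$) and $f_*\delta'=f^*\delta_B$ (for $k\ge2$). Lemma \ref{LemOrd} proves the claim.

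Next, by both parts of Lemma \ref{LemM}, there is a flat divergence $\delta$ of $(A,L)$ with $[p^*\delta]=[p_*\delta']$. Lifting the gauge cochain as before, we find $\delta''$ gauge equivalent to $\delta'$ with $p_*\delta''=p^*\delta$. By the same argument, $p:(S',D^{\delta''})\to(S,D^\delta)$ is a $BV_\infty$ morphism. Using Step I for $(A',L')$, we conclude that
\[
(B,\square,\gamma)\sim(S',D^{\delta'},p^{-1})\sim(S',D^{\delta''},p^{-1})\sim(S,D^\delta,\id).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
Conditions (1), (2), (3) are equivalent by Corollary \ref{CorDiv}. Each of (3) and (5) implies (4). The map $r$ shows that (4) implies (2).

To see that (4) implies (5), we use a theorem of Campos, Merkulov and Willwacher \cite[Section 5]{cmw}: the morphism from the DG operad of commutative $BV_\infty$ algebras to the BV operad, which kills $\square_k$ for $k\ge3$, is a quasi-isomorphism. The usual convention there is that $\square_k$ has degree $3-2k$. Both operads have an extra grading, with $\square_k$ in grade $k-1$, and shifting degrees by twice this grade gives our convention without affecting signs. Adjoining a unit killed by all $\square_k$ only adds a copy of $K$ in arity zero. By Hinich's comparison theorem (Appendix \ref{App}), every $BV_\infty$ algebra is therefore joined to a DG BV algebra by $BV_\infty$ quasi-isomorphisms.
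\end{proof}

\begin{remark}
Suppose that $L$ is only homotopically flat, and resolve $S$ as in Lemma \ref{LemLift}(2). Then $A\otimes_{A'}L'\to L$ is a quasi-isomorphism of homotopically flat modules, so $S'\to S$ is still a quasi-isomorphism. Hence $S$ has a BV model if and only if $o(A',L')=0$, and $\cM(A',L')$ classifies its homogeneous models.
\end{remark}

\section{Examples and Counterexamples}\label{SecEx}

The obstruction in Corollary \ref{CorMain} need not be visible in the Gerstenhaber algebra $H(S)$.

\begin{example}
Let $Y$ be a smooth affine complex variety with $c_1(TY)\ne0$ in $H^2(Y,\mathbb C)$. For instance, take the total space of $\mathcal O(1,0)$ over the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$. Put $A=\mathbb C[Y]$ and $L_0=(\mathrm{Der}\,A)[1]$. A flat divergence of $(A,L_0)$ would give a flat connection in $\det TY$ \cite{h98}, so there is none.

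Let $L=L_0\oplus Aw$, with $w$ of degree $0$, so that $S=(S^\bullet_AL_0)[w]$. Let $\{\,,\}$ be the $K[w]$-bilinear extension of the binary bracket of $S^\bullet_AL_0$. Put
\[
\Lambda_3(x,y,z):=(\partial_wx)\{y,z\}+(\partial_wy)\{x,z\}+(\partial_wz)\{x,y\},
\]
and let all other brackets vanish. This is a weighted $P_\infty[1]$ structure, because $\partial_w$ commutes with $\{\,,\}$. The Gerstenhaber bracket of $H(S)=S$ is zero, so the zero operator generates it.

If $\delta$ is a divergence of $(A,L)$, then $\delta_0(\xi):=\delta(w,\xi)$ is a divergence of $(A,L_0)$, and
\[
(\partial\delta)(w,w,\xi,\zeta)=2(\partial\delta_0)(\xi,\zeta).
\]
So $\delta$ is never flat. By Corollary \ref{CorMain}, $S$ has no BV model.
\end{example}

The map $\iota$ need not be surjective.

\begin{example}
Let $A=K$ and $L=K\xi$, with $\xi$ of degree $-1$ and all brackets zero. Then $S=K\oplus K\xi$. The dimension of
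\[
H\big(B\otimes K[\hbar]/(\hbar^3),\ \square_1+\hbar\square_2+\hbar^2\square_3\big)
\]
is invariant under $BV_\infty$ quasi-isomorphisms. A homogeneous $BV_\infty$ structure on $S$ has the single component $\square_2=c\,\partial_\xi$, $c\in K$, and gives dimension $6$ or $2$. The $BV_\infty$ structure with the single component $\square_3=\partial_\xi$ gives dimension $4$. So its class is not in the image of $\iota$.
\end{example}

Finally, both conditions in the definition of semi-projectivity are needed. In each of the next two examples, $A\hookrightarrow S$ is a quasi-isomorphism. So $A$, with $\square_1=d$ and no other operator, is a homogeneous BV model of $S$. Nevertheless $\cM(A,L)=\emptyset$.

\begin{example}[$L$ homotopically projective]
We adapt the LR algebra of Kr\"ahmer and Rovi \cite{kr}. Let $A=K[x,y]/(x,y)^2$, in degree $0$. Let $L=K\xi\oplus K\,d\xi$, with $\xi$ of degree $-1$ and $xL=yL=0$. Put $\sigma(\xi|\,\cdot\,)=y\partial_x$, and let all other anchors, and all brackets except $d$, vanish. The axioms hold because the image of $y\partial_x$ annihilates both $(x,y)$ and $L$. The module $L$ is contractible, hence so is $S^n$ for $n\ge1$. A divergence would satisfy $0=\delta(x\xi)=x\delta(\xi)+y$, which is impossible.
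\end{example}

\begin{example}[$L$ free of rank one]
Let $A$ be the exterior algebra on generators $h,e$ of degree $1$, with $dh=0$ and $de=he$. The derivation $\vartheta=e\partial_h$ satisfies $[d,\vartheta]=h\vartheta$. Let $L=A\xi$, with $\xi$ of degree $-1$. Put
\[
d\xi=h\xi,\qquad\sigma(\xi|\,\cdot\,)=\vartheta,\qquad X(\xi,\xi)=0,
\]
and $\Lambda_k=0$ for $k\ge3$. On generators, the only non-trivial Jacobi identities are $d^2=0$ and $[d,\vartheta]=h\vartheta$. Here $S=A\oplus L$, and $L$ is acyclic, because $d\xi=h\xi$ and $d(e\xi)=2he\xi$. For any divergence, $\delta(\xi)$ is a constant $c$, and
\[
(\partial\delta)(\xi)=\delta(h\xi)=-ch-e\ne0.
\]
\end{example}

\section{The Homology of the Generators}\label{SecU}

We turn to (H2). Here $(A,L)$ is again arbitrary.

\subsection{The Enveloping DG Algebra}

Let $U$ be the associative algebra generated by the algebra $A$ and by symbols $t(\xi)$, $\xi\in L^{\times n}$, $n\ge1$, where $t$ is symmetric, $K$-multilinear and of degree $1$. The relations are
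\begin{equation}\label{Rel}
t(a\xi_1,\xi_2,\ldots,\xi_n)=a\,t(\xi),\qquad[t(\xi),a]=\sigma(\xi|a).
\end{equation}
Extend the differential of $A$ by
\begin{equation}\label{dU}
dt(\xi):=-F(\xi),\qquad F(\xi):=\sum\big(t(X(\xi_I),\xi_J)+t(\xi_J)t(\xi_I)\big).
\end{equation}
For $A=K$ this is the cobar construction of the Chevalley-Eilenberg coalgebra (see, e.g., \cite{b08}). In general it is the associative counterpart of the construction used to rectify SH LR algebras in \cite{n19,p26}.

\begin{proposition}
Formula \eqref{dU} makes $U$ a DG algebra. Left and right $(A,L)$-modules are the same as left and right DG $U$-modules. The correspondence is
\[
\nabla(|p)=dp,\quad\nabla(\xi|p)=t(\xi)p,\qquad\rho(|q)=dq,\quad\rho(\xi|q)=-q\,t(\xi).
\]
\end{proposition}

\begin{proof}
Before imposing \eqref{Rel} we have a DG algebra, namely the free product of $A$ with the cobar construction of $(L,X)$ over $K$. We check that $d$ preserves the relations. Modulo \eqref{Rel},
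\[
F(a\xi_1,\xi_2,\ldots)-aF(\xi)=-\sum_{1\in J}\sigma(\xi_I|a)t(\xi_J)+\sum_{1\in J,\ I\ne\emptyset}\sigma(\xi_I|a)t(\xi_J)=-(da)t(\xi).
\]
The two sums come from the linear and the quadratic part of $F$. This deals with the first relation. For the second,
\begin{align*}
[F(\xi),a]&=\sum\sigma(X(\xi_I),\xi_J|a)+\sum_{I,J\ne\emptyset}\sigma(\xi_J|\sigma(\xi_I|a))\\
&=-d\sigma(\xi|a)-\sigma(\xi|da)
\end{align*}
by the Jacobi identity for $(\xi,a)$. Hence $d[t(\xi),a]=-[F(\xi),a]-\sigma(\xi|da)=d\sigma(\xi|a)$.

Under the stated correspondence, the relations \eqref{Rel} are the axioms of a connection for $n\ge1$. Compatibility with the differential of $A$ is the Leibniz rule for $n=0$. Flatness for $n=0$ is $d^2=0$, and flatness for $n\geq1$ is compatibility with \eqref{dU}.
\end{proof}

In particular, $\sigma$ makes $A$ a left DG $U$-module. Let $U^+$ be the kernel of $U\to A$, $u\mapsto u\cdot1$. Let $N:=\bigoplus_{n\ge1}S^n[-1]$, and denote by $\bar t(\xi)\in N$ the shift of $\xi_1\cdots\xi_n$. The following lemma takes the place of the Poincar\'e-Birkhoff-Witt theorem in the classical proof of (H2). It needs no flatness.

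\begin{lemma}\label{LemFree}
The map
\[
\mu:A\oplus(U\otimes_AN)\longrightarrow U,\qquad(b,u\otimes\bar t(\xi))\longmapsto b+u\,t(\xi),
\]
is bijective. It identifies $U\otimes_AN$ with $U^+$.
\end{lemma}

\begin{proof}
Let the generators of $U$ act by left multiplication on the second summand of the source. On the first, put
\[
a\cdot(b,0):=(ab,0),\qquad t(\xi)\cdot(b,0):=(\sigma(\xi|b),\,b\otimes\bar t(\xi)).
\]
The first relation \eqref{Rel} holds by $A$-multilinearity of $\sigma$ and $\bar t$. The second holds because $\sigma(\xi|\,\cdot\,)$ is a derivation. So the source is a graded left $U$-module. The map $\mu$ is $U$-linear, since $t(\xi)b=\sigma(\xi|b)+b\,t(\xi)$. The element $(1,0)$ generates the source, and $\mu(1,0)=1$. Hence $u\mapsto u\cdot(1,0)$ is inverse to $\mu$. The last claim follows from $\sigma(\xi|1)=0$.
\end{proof}

\subsection{Tor and Ext}

Call a left DG $U$-module \emph{relatively free} if it has an exhaustive filtration $0=M_{-1}\subset M_0\subset\cdots$ by DG submodules, split in graded $U$-modules, whose quotients have the form $U\otimes_AV$ for DG $A$-modules $V$. A \emph{relative resolution} of $A$ is a morphism of DG $U$-modules $M\to A$, with $M$ relatively free, which is a homotopy equivalence of DG $A$-modules.

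The bar resolution over $A$ is an example. With $M$ the bar resolution, the relative groups $\Tor^{(U,A)}(Q,A)$ and $\Ext_{(U,A)}(A,P)$ are by definition the cohomologies of $Q\otimes_UM$ and $\Hom_U(M,P)$.

\begin{theorem}\label{ThTor}
Let $(A,L)$ be any SH LR algebra, $(Q,\rho)$ a right module and $(P,\nabla)$ a left module. There are natural isomorphisms
\begin{align*}
H(S\otimes_AQ,D^\rho)&\simeq\Tor^{(U,A)}(Q,A),\\
H(\Hom_A(S,P),D^\nabla)&\simeq\Ext_{(U,A)}(A,P).
\end{align*}
If $L$ is homotopically flat, the first group is $\Tor^U(Q,A)$. If $L$ is homotopically projective, the second is $\Ext_U(A,P)$.
\end{theorem}

\begin{proof}
Let $\cR:=U\otimes_AS$ be the Rinehart complex of the right module $U$. Its differential is
\[
D(u\otimes\xi_1\cdots\xi_n)=du\otimes\xi_1\cdots\xi_n+\sum\big(u\otimes X(\xi_I)\xi_J-u\,t(\xi_I)\otimes\xi_J\big).
\]
It is a left DG $U$-module. Comparing with \eqref{Rin} and \eqref{CE}, we see that the complexes in the statement are $Q\otimes_U\cR$ and $\Hom_U(\cR,P)$. The filtration by weight, with quotients $U\otimes_AS^n$, shows that $\cR$ is relatively free.

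Define $\epsilon:\cR\to A$ to be $u\mapsto u\cdot1$ in weight $0$, and zero in positive weights. It is a chain map because $t(\xi)\cdot1=0$. The inclusion $A\subset U\subset\cR$ is a section of DG $A$-modules. We have
\[
\ker\epsilon=U^+\oplus W,\qquad W:=\bigoplus_{n\ge1}U\otimes_AS^n,
\]
and $U^+$ is a subcomplex. By Lemma \ref{LemFree}, the component $\theta:W\to U^+$ of $D$ is bijective. So $\ker\epsilon$ is the cone of an isomorphism. It is contracted $U$-linearly by the map which is $\theta^{-1}$ on $U^+$ and zero on $W$. Therefore $\epsilon$ is a relative resolution.

Any two relative resolutions are homotopy equivalent over $U$. Indeed, let $M$ be relatively free, and let $Z$ be a DG $U$-module which is contractible over $A$. Then $\Hom_U(M,Z)$ is the limit of a tower of surjections with acyclic kernels $\Hom_A(V,Z)$, so it is acyclic. Taking for $Z$ the cone of a relative resolution $M'\to A$, we see that any map $M\to A$ lifts to $M'$ up to homotopy, and the lift is unique up to homotopy. Comparing $\cR$ with the bar resolution gives the two isomorphisms.

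If $L$ is homotopically flat or projective over $A$, so is each $S^n$. Then $U\otimes_AS^n$, and hence $\cR$, have the same property over $U$. Since $\epsilon$ is a quasi-isomorphism, the last claims follow.
\end{proof}

The hypotheses in the last two sentences of the theorem cannot simply be omitted. Suppose that $\Lambda_k=0$ for $k\ge2$. Then every DG $A$-module is a left and a right $U$-module, with $t$ acting by zero. If the absolute statements hold, applying them to acyclic modules shows that $L\otimes_A-$, respectively $\Hom_A(L,-)$, preserves acyclicity.

The last proposition shows that $U$ has the expected size, and that Theorem \ref{ThTor} contains (H2). Let $U_m$ be spanned by the products of generators involving at most $m$ elements of $L$. This is a filtration by subcomplexes.

\begin{proposition}
If $L$ is flat as a graded module, then $\gr U$ is homotopy equivalent to $S_A^\bullet(L[-1])$. If $L=\mathfrak g[1]$ for an ordinary LR algebra $(A,\mathfrak g)$ with $\mathfrak g$ projective, then there is a quasi-isomorphism $U\to U(A,\mathfrak g)$.
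\end{proposition}

\begin{proof}
The map $\mu$ sends $A\oplus\bigoplus_{n\geq1}U_{m-n}\otimes_AS^n[-1]$ onto $U_m$. By flatness of $S^n$ and Lemma \ref{LemFree}, it does so bijectively. Hence $\gr_0U=A$ and
\[
\gr_mU\simeq\bigoplus_{n\geq1}\gr_{m-n}U\otimes_AS^n[-1],\qquad m\ge1.
\]
By induction, $\gr U$ is the tensor algebra of $N$ over $A$. By \eqref{dU}, it is the cobar construction of the DG $A$-coalgebra $(S,\Lambda_1)$. Its piece of weight $m$ has the form $G_m\otimes_{\Sigma_m}L^{\otimes_Am}$, for a finite complex $G_m$ of representations of the symmetric group $\Sigma_m$. By the Koszul duality of symmetric and exterior algebras, $H(G_m)$ is the sign representation in degree $m$. Since $K[\Sigma_m]$ is semisimple, $G_m$ is equivariantly homotopy equivalent to $H(G_m)$. This proves the first claim.

In the ordinary case, it follows that $H(U)$ is concentrated in degree $0$. The generator $t(\xi_1,\ldots,\xi_n)$ has degree $1-n$. So $U$ is non-positively graded, and $U\to H^0(U)$ is a quasi-isomorphism. The algebra $H^0(U)$ is generated by $A$ and $\mathfrak g$, with the relations \eqref{Rel} for $n=1$ and $F(\xi_1,\xi_2)=0$. This is the usual presentation of $U(A,\mathfrak g)$ \cite{r63}.
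\end{proof}

\appendix

\section{Facts from Homotopical Algebra}\label{App}

We refer to \cite{k94,h97} for the following material.

A DG module is \emph{semi-free} if it has a well-ordered basis such that the differential of each basis element lies in the span of the earlier ones. It is \emph{homotopically flat} if tensoring with it preserves acyclicity. Semi-free modules are semi-projective, and homotopically projective modules are homotopically flat. Every DG module is the target of a surjective quasi-isomorphism from a semi-free one. A quasi-isomorphism between homotopically projective modules is a homotopy equivalence.

Homotopical flatness and projectivity are preserved by extension of scalars, by direct summands, and by tensor products over a commutative DG algebra. They pass from the quotients of an exhaustive, graded split filtration $0=M_{-1}\subset M_0\subset\cdots$ to the whole module. In characteristic zero a symmetric power is a natural direct summand of a tensor power. So symmetric powers preserve these two properties, as well as graded projectivity, graded flatness, and homotopy equivalences.

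Algebras over a DG operad over $K$ form a model category, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. A quasi-isomorphism of DG operads induces an equivalence of the homotopy categories of algebras. Both results are due to Hinich \cite[Section 4]{h97}. They apply to DG algebras, $P_\infty[1]$ algebras and $BV_\infty$ algebras. Every object $B$ is fibrant, with path object $B\otimes\II$. Thus, for $R$ cofibrant, morphisms $R\to B$ in the homotopy category are strict morphisms modulo homotopies $R\to B\otimes\II$.

A DG algebra is \emph{semi-free} if it is free on a well-ordered set of generators, and the differential of each generator is a polynomial in the earlier ones. Such algebras are cofibrant, and every DG algebra is the target of a surjective quasi-isomorphism from one of them.

For a DG algebra $R$, the functor $R'\mapsto R\otimes_{R'}\Omega_{R'}$, from DG algebras mapping to $R$ to DG $R$-modules, is left Quillen. Indeed, its right adjoint is the square-zero extension $V\mapsto R\oplus V$. Consequently, if $R$ is cofibrant, then $\Omega_R$ is semi-projective. Moreover, a quasi-isomorphism $R'\to R$ of cofibrant DG algebras induces a homotopy equivalence $R\otimes_{R'}\Omega_{R'}\to\Omega_R$.

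\end{document}
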